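\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\F}{{\bf F}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newenvironment{pf}{\noindent{\it Proof.} }{\hfill$\Box$\medskip}

\title{Level One Vertex Operators for Standard Modules of Twisted and Simply-Laced Quantum Affine Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all level one $q$-vertex operators associated with irreducible finite dimensional modules of the twisted and the simply-laced quantum affine algebras, exceptional types included. Such an operator exists exactly when the module is a tensor product of fundamental modules. It is unique up to a scalar, and we realize it by bosons in terms of the Drinfeld polynomials. The same formula gives a faithful vertex operator for every standard module, irreducible or not. As a consequence we find all homomorphisms between standard modules, and their socles.
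\end{abstract}

\section{Introduction}

The $q$-vertex operators of Frenkel and Reshetikhin \cite{FR} are the intertwiners
$$V(\La)\longrightarrow V(\La')\,\hat\otimes\, V_z \quad\mbox{(type I)},\qquad
V(\La)\longrightarrow V_z\,\hat\otimes\, V(\La') \quad\mbox{(type II)},$$
where $V(\La)$, $V(\La')$ are highest weight modules of a quantum affine algebra and $V$ is a finite dimensional module. Their matrix coefficients solve the $q$-KZ equation, and their traces are the correlation functions of solvable vertex models \cite{JiMi}. To compute these quantities one writes the operators in terms of the bosons which realize the level one modules \cite{FJ,J}.

This has been done one type at a time: for $A_n^{(1)}$ in \cite{JMMN,Ko}, for $D_n^{(1)}$ in \cite{JKK} and for $B_n^{(1)}$ in \cite{JM1}. The higher fundamental modules of $A_n^{(1)}$ are studied in \cite{DO}. Jing and Misra \cite[Theorems 4.1, 4.2]{JM2} treated $A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$ and $D_4^{(3)}$, with $V$ the vector representation or its dual. Their construction starts from explicit matrices for the action on $V$. As far as we know, it has not been determined which irreducible modules $V$ admit a level one vertex operator.

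In this paper we solve this problem, and realize all the operators, for $U_q(X_N^{(r)})$ with $X=A,D,E$ and $r=1,2,3$. This covers every twisted type, in particular $E_6^{(2)}$. We work with the standard (or local Weyl) modules $M(\pi)$. These are suitably ordered tensor products of fundamental modules, and every irreducible module is a quotient of one of them. We prove the following.
\begin{enumerate}
\item For each $\pi$ and each $\La$ of level one there is a unique $\La'$ for which $M(\pi)$ has nonzero vertex operators. There is one of each type up to a scalar, and it is given by a closed formula in the Drinfeld polynomials $\pi$ (Theorems \ref{T:I} and \ref{T:II}).
\item No nonzero vector of $M(\pi)$ has a vanishing component (Theorem \ref{T:faith}). Hence an irreducible module admits a level one vertex operator if and only if it is a tensor product of fundamental modules (Theorem \ref{T:class}).
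\end{enumerate}

The formula is derived as in \cite{JMMN,JM2}, by commuting an extremal component with the Drinfeld generators. Existence rests on a theorem of Kashiwara \cite{K3}. The main new step is the proof of faithfulness. We apply all components to the highest weight vector and show that the terms of lowest degree fill a Demazure module, whose dimension is known \cite{K3,FL1,CIK}. The relation between Weyl modules and level one Demazure modules is familiar at $q=1$ \cite{FL2,CIK}. The statement itself was suggested by the theorem of Jacquet and Shalika \cite{JS} that standard modules of $p$-adic $GL_n$ embed in the space of Whittaker functions.

Faithfulness has consequences which do not mention vertex operators. We show that $\Hom(M(\pi'),M(\pi))$ has dimension at most one, that it is nonzero exactly when $\pi'$ is an $\ell$-weight of $M(\pi)$, and that its nonzero elements are injective. We also determine the socle of $M(\pi)$. For $A_n^{(1)}$ these results are due to Brito and Chari \cite{BC}, who use the combinatorics of segments and leave the other types open. For the analogue at $q=1$ see \cite[\S5.3.4]{BCKV}.

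Section 2 collects what we need on the Drinfeld generators and on finite dimensional modules. Section 3 describes the level one modules and their Demazure submodules. The vertex operators are constructed and classified in Section 4, and Section 5 contains the applications. As in \cite{JM2}, $q$ is an indeterminate. The untwisted types $B$, $C$, $F$, $G$ are not considered.

\section{Quantum affine algebras $U_q(X_N^{(r)})$ and standard modules}

Let $C$ be the Cartan matrix of type $X_N$, where $X=A,D,E$, with simple roots $\al_i'$. Let $\sigma$ be a diagram automorphism of order $r\in\{1,2,3\}$ and $\omega$ a primitive $r$th root of unity. We label the nodes of $X_N^{(r)}$ by $I=\{0,\dots,n\}$ and identify $I_0=I\setminus\{0\}$ with a set of representatives of the $\sigma$-orbits. For $A_{2n}^{(2)}$ we take $\al_0$ to be the longest simple root, so that $\al_0$ always has coefficient one in the null root $\delta$. The invariant form is normalized by
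$$(\al_i|\al_j)=\sum_{s=0}^{r-1}C_{i,\sigma^s(j)}\qquad(i,j\in I_0).$$
Put $p_i=r$ if $\sigma(i)=i$ and $p_i=1$ otherwise. For $k\ne0$ let $I(k)$ be the set of $i\in I_0$ such that $p_i$ divides $k$. Its cardinality is the multiplicity of the root $k\delta$.

Weights are taken modulo $\delta$, so they lie in $P=\bigoplus_{i\in I}\Z\La_i$. We write $(\al_i|\mu)=\frac12(\al_i|\al_i)\mu(h_i)$. Let $c=\sum_i c_ih_i$ be the canonical central element and $P^l=\{\mu\in P:\mu(c)=l\}$. Put
$$Q=\bigoplus_{i\in I_0}\Z\al_i\subset P^0,\qquad Q^+=\sum_{i\in I_0}\Z_{\ge0}\al_i .$$
The lattice $P^0$ has the basis $\varpi_i$ $(i\in I_0)$ defined by $(\al_j|\varpi_i)=p_i\delta_{ij}$ for $j\in I_0$.

The Weyl group is $W=W_0\ltimes Q$, where $W_0$ is the finite Weyl group, with longest element $w_0$, and $\beta\in Q$ acts by $\tau_\beta(\xi)=\xi+\xi(c)\beta$ \cite[\S6.5]{Kac}. Thus the $W$-orbits in $P^1$ are the cosets of $Q$, and each of them contains exactly one dominant weight. Such a weight is some $\La_j$. Its stabilizer is generated by the reflections $s_i$, $i\ne j$, and has the same orbits on $P^0$ as $W$. The letters $\La,\La',\La''$ always denote dominant weights of level one.

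Let $\F$ be the algebraic closure of ${\bf C}(q)$, and let $[k]=(q^k-q^{-k})/(q-q^{-1})$. We denote by $U$ the quantum affine algebra $U_q'(X_N^{(r)})$ over $\F$, with generators $e_i,f_i,t_i^{\pm1}$ $(i\in I)$, extended by a square root of the central element $\gamma=t_\delta$. The coproduct is
$$\Delta(e_i)=e_i\otimes1+t_i\otimes e_i,\quad \Delta(f_i)=f_i\otimes t_i^{-1}+1\otimes f_i,\quad \Delta(t_i)=t_i\otimes t_i,$$
and the antipode is $S$. The $e_i$ generate $U^+$ and the $f_i$ generate $U^-$. On a vector of weight $\mu$ the element $t_i$ acts by $q^{(\al_i|\mu)}$ and $\gamma^{1/2}$ acts by $q^{\mu(c)/2}$. Finite dimensional modules are assumed to be sums of weight spaces; they have level zero. The algebra $U$ is graded by weight, $U=\bigoplus_{\beta\in Q}U_\beta$. It is also graded by {\it degree}, with $\deg f_0=1$, $\deg e_0=-1$ and all other generators of degree zero.

We need only the following part of the Drinfeld realization. Put
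$$B_{ij}(k)=\sum_{s=0}^{r-1}[kC_{i,\sigma^s(j)}]\,\omega^{ks}\qquad(i,j\in I_0).$$

\begin{theorem}\label{T:Dr} {\rm\cite{Dr,Be,Da1,Da2}}
There are elements $x_i^\pm(l)$ and $a_i(k)$ of $U$, for $i\in I_0$, $k,l\in p_i\Z$ and $k\neq0$, with the following properties. (They are read as zero for the other values of $k,l$.)

(a) The element $x_i^\pm(l)$ has weight $\pm\al_i$ and degree $-l$, and $a_i(k)$ has weight $0$ and degree $-k$. The elements $x_i^+(0)$, $x_i^-(0)$ are nonzero multiples of $e_i$, $f_i$. The element $\gamma^{-k/2}a_i(k)$ lies in $U^+$ for $k>0$ and in $U^-$ for $k<0$.

(b) We have
\begin{align}
[a_i(k),a_j(l)]&=\delta_{k,-l}\frac{B_{ij}(k)}{k}\,\frac{\gamma^k-\gamma^{-k}}{q-q^{-1}},\label{E:aa}\\
[a_i(k),x_j^\pm(l)]&=\pm\frac{B_{ij}(k)}{k}\,\gamma^{\mp|k|/2}x_j^\pm(k+l).\label{E:ax}
\end{align}

(c) For $k>0$, modulo $\sum_{\beta\in Q^+\setminus\{0\}}U_{-\beta}\otimes U_\beta$,
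\begin{equation}\label{E:cop}
\begin{aligned}
\Delta(a_i(k))&\equiv a_i(k)\otimes\gamma^{k/2}+\gamma^{3k/2}\otimes a_i(k),\\
\Delta(a_i(-k))&\equiv a_i(-k)\otimes\gamma^{-3k/2}+\gamma^{-k/2}\otimes a_i(-k).
\end{aligned}
\end{equation}
\end{theorem}

For (c) see \cite[Proposition 7.1.2]{Da1} and \cite[Theorem 2.2]{JM2}. The powers of $\gamma$ are normalized as in \cite{JM2}. Our $a_i(k)$ is the one used there multiplied by $(q_i-q_i^{-1})/(q-q^{-1})$, where $q_i=q^{(\al_i|\al_i)/2}$.

We now turn to finite dimensional modules. A tuple of {\it Drinfeld polynomials} is a family $\pi=(\pi_i)_{i\in I_0}$ with
$$\pi_i(u)=\prod_{\zeta\in R_i}(1-\zeta u)\in\F[u^{p_i}],$$
where $R_i$ is a finite multiset in $\F^\times$. We set
$$\pi_{i,k}=\sum_{\zeta\in R_i}\zeta^k\quad(k\ne0),\qquad \la_\pi=\sum_{i\in I_0}\frac{|R_i|}{p_i}\,\varpi_i .$$
Then $\pi_{i,k}=0$ unless $i\in I(k)$, and $(\al_i|\la_\pi)=|R_i|$. We say that a finite dimensional module $M$ has {\it highest $\ell$-weight} $\pi$ if its weights lie in $\la_\pi-Q^+$, the space $M_{\la_\pi}$ is spanned by a vector $v^+\neq0$ generating $M$, and
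\begin{equation}\label{E:eig}
a_i(k)v^+=\frac{[k]}{k}\,\pi_{i,k}\,v^+\qquad(i\in I_0,\ k\ne0).
\end{equation}
In this case $M_{w_0\la_\pi}$ is spanned by a lowest weight vector $v^-$, which also generates $M$.

\begin{theorem}\label{T:fd}
(a) {\rm\cite{CP1,CP2,H}} For each $\pi$ there is a unique irreducible module $L(\pi)$ of highest $\ell$-weight $\pi$. Every irreducible finite dimensional module is of this form. It is called fundamental if $\la_\pi$ is some $\varpi_i$.

(b) {\rm\cite[\S5]{K2}} For each $i\in I_0$ there is a fundamental module $L_i$ of highest weight $\varpi_i$ with a crystal ${\cal B}_i$ and a global basis $\{G(b):b\in{\cal B}_i\}$. The subspace $f_j^mL_i$ is spanned by the $G(b)$ with $\varepsilon_j(b)\ge m$. The crystal ${\cal B}_i$ is the quotient of the crystal of the extremal weight module $V(\varpi_i)$ by an automorphism whose weight is a multiple of $\delta$.

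(c) {\rm\cite[\S9]{K2}} Any finite family of fundamental modules can be ordered so that its tensor product is generated by the tensor product of the highest weight vectors.
\end{theorem}

Twisting by $e_0\mapsto\zeta e_0$, $f_0\mapsto\zeta^{-1}f_0$ replaces $\pi_i(u)$ by $\pi_i(\zeta u)$. So every fundamental module is a twist of some $L_i$.

Given $\pi$, factor it into tuples belonging to fundamental modules, and form the tensor product of these modules in an order as in (c). By (\ref{E:cop}) the result has highest $\ell$-weight $\pi$. We call it the {\it standard module} $M(\pi)$; the empty product is the trivial module. It has $L(\pi)$ as a quotient, and
\begin{equation}\label{E:dim}
\dim M(\pi)=\prod_i(\dim L_i)^{m_i}\qquad\mbox{if }\la_\pi=\sum_i m_i\varpi_i .
\end{equation}
Comparing dimensions, we see that $L(\pi)$ is a tensor product of fundamental modules if and only if $L(\pi)=M(\pi)$.

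Let $M^*$ and ${}^*M$ be the duals of $M$ defined by $S$ and by $S^{-1}$. The pairings $M^*\otimes M\to\F$ and $M\otimes{}^*M\to\F$ are homomorphisms. Define $\pi^\vee$, with multisets $R_i^\vee$, by ${}^*L(\pi)\simeq L(\pi^\vee)$. Then $\la_{\pi^\vee}=-w_0\la_\pi$. In particular the duals of a fundamental module are fundamental.

\begin{prop}\label{P:low}
If $M$ has highest $\ell$-weight $\pi$, then $a_i(k)v^-=-\frac{[k]}{k}\pi^\vee_{i,k}v^-$.
\end{prop}

\begin{pf}
The map $M\to L(\pi)$ is injective on $\F v^-$, so we may assume $M=L(\pi)$. Let $\eta$ be the highest weight vector of ${}^*M$. By (\ref{E:cop}), $v^-\otimes\eta$ is an eigenvector of $a_i(k)$, and its eigenvalue is the sum of those of $v^-$ and $\eta$. This vector has nonzero image in the trivial module, so the sum is zero.
\end{pf}

The next fact is well known for irreducible modules (cf.\ \cite{HJ}). We need it in general.

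\begin{prop}\label{P:borel}
Let $M$ be a finite dimensional module and $Y\subset M$ a subspace spanned by weight vectors. If $Y$ is stable under all $e_i$ $(i\in I)$, or under all $f_i$ $(i\in I)$, then $Y$ is a submodule.
\end{prop}

\begin{pf}
The two cases are symmetric, and we treat the first. For fixed $i$ let $Y_{(m)}$ be the sum of the $Y_\mu$ with $\mu(h_i)=m$. For $m\ge0$ the map $e_i^m:Y_{(-m)}\to Y_{(m)}$ is injective, so $N_i=\sum_{m\in\Z}m\dim Y_{(m)}\ge0$. Since $M$ has level zero, $\sum_i c_iN_i=0$. Hence every $N_i$ vanishes, and all these injections are bijective.

Let $y\in Y_{(-m)}$ with $m\ge0$. Then $e_i^{m+1}y=e_i^{m+2}y'$ for some $y'\in Y_{(-m-2)}$. The vector $y-e_iy'$ is killed by $e_i^{m+1}$, and therefore by $f_i$. By descending induction on $m$, and because $Y_{(m)}=e_i^mY_{(-m)}$, the space $Y$ is spanned by vectors $e_i^sy''$ with $y''\in Y$ a weight vector and $f_iy''=0$. So $Y$ is stable under $f_i$.
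\end{pf}

\section{Level one modules and their Demazure submodules}

Let $V(\La)$ be the irreducible module with highest weight vector $\ket\La$. We grade it by giving $\ket\La$ degree zero, and we write $D$ for the degree operator. The product $\hat V(\La)$ of the homogeneous components is again a $U$-module.

At $q=1$ the matrix $(B_{ij}(k)/k)_{i,j\in I(k)}$ is $1/r$ times the Hermitian Gram matrix of the linearly independent vectors $\sum_s\omega^{ks}\al'_{\sigma^s(j)}$, $j\in I(k)$. Hence $B(k)=(B_{ij}(k))_{i,j\in I(k)}$ is invertible and has nonzero diagonal entries. For $k\ne0$ and $i\in I(k)$ we define the dual bosons
\begin{equation}\label{E:dual}
a_i^*(-k)=\frac{k}{[k]}\sum_{j\in I(k)}(B(k)^{-1})_{ji}\,a_j(-k).
\end{equation}
At level one they satisfy $[a_j(l),a_i^*(-k)]=\delta_{ij}\delta_{kl}$ for both signs of $k$. Below, $\sum_{i,k}$ denotes the sum over $k>0$ and $i\in I(k)$.

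For each $\xi\in\La+Q=W\La$ we fix an extremal vector $\ket\xi\in V(\La)$ of weight $\xi$. Its degree $d(\xi)$ is determined by $d(\La)=0$ and
\begin{equation}\label{E:deg}
d(\xi+\beta)=d(\xi)+(\beta|\xi)+\tfrac12(\beta|\beta)\qquad(\beta\in Q).
\end{equation}
The character of $V(\La)$ is the classical one. By \cite[\S12.13]{Kac}, the weight space $V(\La)_\xi$ has graded dimension $t^{d(\xi)}\prod_{k>0}(1-t^k)^{-|I(k)|}$. It therefore equals the Fock module which the $a_i(k)$ generate from $\ket\xi$. Thus
\begin{equation}\label{E:fock}
V(\La)=\Sym\otimes\,\Omega(\La),\qquad\Omega(\La)=\bigoplus_{\xi\in\La+Q}\F\ket\xi .
\end{equation}
Here $\Sym$ is the polynomial algebra in the $a_i^*(-k)$, $k>0$, and for $k>0$ the element $a_i(k)$ acts as the derivative with respect to $a_i^*(-k)$.

We will use the following standard device from the theory of $Z$-algebras \cite{LW}.

\begin{prop}\label{P:op}
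Let $A(z):V(\La)\to V(\La')((z))$ be a linear map of weight $\mu$ whose coefficient of $z^m$ has degree $m$. Suppose that $[a_i(k),A(z)]=\rho_{i,k}z^kA(z)$ with $\rho_{i,k}\in\F$, for all $k\ne0$ and $i\in I(k)$. Then
$$A(z)=\exp\Big(\sum_{i,k}\rho_{i,k}\,a_i^*(-k)z^k\Big)\exp\Big(\sum_{i,k}\rho_{i,-k}\,a_i^*(k)z^{-k}\Big)\otimes z^DTz^{-D},$$
where $T:\Omega(\La)\to\Omega(\La')$ satisfies $T\ket\xi\in\F\ket{\xi+\mu}$.
\end{prop}

\begin{pf}
Call the two exponentials $E_-$ and $E_+$. The map $E_-^{-1}A(z)E_+^{-1}$ is well defined with values in $V(\La')((z))$, and it commutes with all $a_i(k)$. So it has the form $1\otimes Z(z)$ with $Z(z):\Omega(\La)\to\Omega(\La')((z))$. The assumptions on weight and degree force $Z(z)=z^DTz^{-D}$.
\end{pf}

This gives the realization of Frenkel and Jing \cite{FJ,J} in a form which needs no choice of cocycle.

\begin{prop}\label{P:FJ}
The currents $x_i^\pm(w)=\sum_l x_i^\pm(l)w^{-l}$ act on $V(\La)$ by
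$$x_i^\pm(w)=\exp\Big(\pm\sum_{k>0}\frac{a_i(-k)}{[k]}q^{\mp k/2}w^k\Big)\exp\Big(\mp\sum_{k>0}\frac{a_i(k)}{[k]}q^{\mp k/2}w^{-k}\Big)\otimes w^DZ_i^\pm w^{-D},$$
where $Z_i^\pm\ket\xi$ is a nonzero multiple of $\ket{\xi\pm\al_i}$.
\end{prop}

\begin{pf}
The formula follows from (\ref{E:ax}), (\ref{E:dual}) and Proposition \ref{P:op}. If $Z_i^+\ket\xi=0$, then $e_i$ kills $V(\La)_\xi$. This is impossible, since $e_i:V(\La)_\xi\to V(\La)_{\xi+\al_i}$ is injective or surjective and both spaces are nonzero. The same argument applies to $Z_i^-$ and $f_i$.
\end{pf}

In particular the $Z_i^\pm$ are invertible. If $\La+\mu\in\La'+Q$, we define shift operators $e_\pm^\mu:\Omega(\La)\to\Omega(\La')$ by
$$e_\pm^\mu\,(Z_1^\pm)^{m_1}\cdots(Z_n^\pm)^{m_n}\ket\La=(Z_1^\pm)^{m_1}\cdots(Z_n^\pm)^{m_n}\ket{\La+\mu}\qquad(m_i\in\Z).$$
We also define $\partial_i$ on $\Omega(\La)$ by $\partial_i\ket\xi=m_i\ket\xi$ for $\xi=\La+\sum_{j\in I_0}m_j\al_j$.

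The next statement combines known results on Demazure modules.

\begin{prop}\label{P:dem}
Let $\La=\La_j$, $\mu\in W\la_\pi$ and $\La+\mu\in\La'+Q$. Suppose that a subspace $Y\subset V(\La')$ contains $\ket{\La+\mu}$ and is stable under all $e_i$ and under the $f_i$ with $i\ne j$. Then $\dim Y\ge\dim M(\pi)$.
\end{prop}

\begin{pf}
Write $\la_\pi=\sum m_i\varpi_i$. Applying powers of $e_i$ and $f_i$ with $i\ne j$, we see that $Y$ contains $\ket{\La+\nu}$ for every $\nu\in W\la_\pi$. Choose $\nu$ with $\nu(h_i)\le0$ for all $i\ne j$. It is enough to show that the Demazure module $U^+\ket{\La+\nu}$ has dimension (\ref{E:dim}). Its character is given by the Demazure character formula \cite{K1}, and so is the same as at $q=1$.

In type $A_{2n}^{(2)}$ its dimension is $\prod_i\binom{2n+1}{i}^{m_i}$ by \cite[Theorems 2 and 3]{CIK}. By \cite{H}, $L_i$ has the dimension of the corresponding fundamental module of type $A_{2n}^{(1)}$, namely $\binom{2n+1}{i}$. This settles that case.

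In the other types an automorphism of the affine diagram takes $j$ to $0$, and twisting by it permutes the fundamental modules. So we may assume $j=0$ and $\nu=w_0\la_\pi$. Kashiwara \cite[Corollary 4.8]{K3} identifies ${\cal B}_i$, without its $0$-arrows, with the crystal of $U^+\ket{\La_0+w_0\varpi_i}$. Hence
$$\ch U^+\ket{\La_0+w_0\varpi_i}=e^{\La_0}\ch L_i\quad\mbox{in }\Z[P].$$
We conclude by the argument of Fourier and Littelmann \cite{FL1}. Let ${\cal D}_y$ be the Demazure operator of an element $y$ of the extended affine Weyl group $W_0\ltimes P^0$. Then $\ch U^+\ket{\La_0+\nu}={\cal D}_{\tau_\nu}e^{\La_0}$. The lengths of antidominant translations add, so ${\cal D}_{\tau_\nu}=\prod_i({\cal D}_{\tau_{w_0\varpi_i}})^{m_i}$. Each $\ch L_i$ is invariant under the extended group, so multiplication by it commutes with every ${\cal D}_y$. Therefore ${\cal D}_{\tau_\nu}e^{\La_0}=e^{\La_0}\prod_i(\ch L_i)^{m_i}$.
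\end{pf}

\section{Realization and classification of the vertex operators}

It is convenient to move the finite dimensional module to the source. A {\it vertex operator for $M$} of type I, respectively type II, is a $U$-homomorphism
$$\Phi:V(\La)\otimes M\to\hat V(\La'),\qquad\mbox{respectively}\qquad\Psi:M\otimes V(\La)\to\hat V(\La').$$
Its components are $\Phi_mu=\Phi(u\otimes m)$ and $\Psi_mu=\Psi(m\otimes u)$ for $m\in M$. We put
$$\Phi_m(z)=z^D\Phi_mz^{-D}:V(\La)\to V(\La')((z)),$$
and likewise for $\Psi$. These are the components of an intertwiner for the affinization $M_z=M[z,z^{-1}]$, on which $e_0,f_0$ act by $ze_0,z^{-1}f_0$. The operators of the introduction correspond by duality to those for $M={}^*V$ in type I and for $M=V^*$ in type II.

We recall the criterion of \cite{FR,DJO}. Let $\langle\La'|$ be the functional on $\hat V(\La')$ which takes the coefficient of $\ket{\La'}$. For either type, the assignment $\phi(m)=\langle\La'|\Phi_m\ket\La$ identifies the space of vertex operators with
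\begin{equation}\label{E:crit}
\Big\{\phi\in\Hom_\F(M_{\La'-\La},\F)\ :\ \phi\mbox{ vanishes on }M_{\La'-\La}\cap f_i^{\La(h_i)+1}M\mbox{ for all }i\in I\Big\}.
\end{equation}
This is the transpose of the usual statement, because for a vector $v$ of weight $\La-\La'$ in an integrable module the conditions $e_i^{\La'(h_i)+1}v=0$ and $f_i^{\La(h_i)+1}v=0$ are equivalent.

\begin{prop}\label{P:exist}
Let $M$ be a tensor product of fundamental modules in any order, with highest weight $\la$. If $\La'\in\La+\la+Q$, then $M$ has nonzero vertex operators of both types.
\end{prop}

\begin{pf}
We must show that (\ref{E:crit}) is nonzero. This is clear for the trivial module.

Let $M$ be fundamental. Twisting does not change (\ref{E:crit}), so we take $M=L_j$. We use \cite[Theorem 3.3]{K3}, which concerns the algebra $U_q$ with degree operator and weights lifted accordingly. It states that for dominant $\La$ and integral $\mu$ there is a homomorphism
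$$V(\La)\otimes V(\mu)\supset U_q\,(u_\La\otimes u_\mu)\longrightarrow V(\La+\mu),\qquad u_\La\otimes u_\mu\mapsto u_{\La+\mu},$$
which is compatible with global bases, as is the inclusion. Here $V(\mu)$ is the extremal weight module with generator $u_\mu$. Take $\mu=\varpi_j$. Since $\La+\mu$ has level one, $V(\La+\mu)\simeq V(\La')$. So the crystal ${\cal B}(\La')$ is a connected component of ${\cal B}(\La)\otimes{\cal B}(\varpi_j)$. By the tensor product rule and Theorem \ref{T:fd}(b), its highest weight element gives $b\in{\cal B}_j$ of weight $\La'-\La$ with $\varepsilon_i(b)\le\La(h_i)$ for all $i$. The coefficient of $G(b)$ is then a nonzero element of (\ref{E:crit}).

Now let $M=M_1\otimes M_2$. By induction there are nonzero type I operators $\Phi^1$ for $M_1$ from $\La$ to some $\La''$, and $\Phi^2$ for $M_2$ from $\La''$ to $\La'$. Let $\phi^1,\phi^2$ be their functionals, and let $\tilde M=(M_1)_z\otimes M_2$. Define an $\F[z,z^{-1}]$-linear form on $V(\La)\otimes\tilde M$ by
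$$H(u\otimes m_1\otimes m_2)=\langle\La'|\Phi^2_{m_2}\Phi^1_{m_1}(z)u\in\F((z)).$$
It vanishes on the image of each $f_i$, that is, $H(u\otimes f_im)=-H(f_iu\otimes t_i^{-1}m)$. Put $n_i=\La(h_i)+1$ and $\nu=\La'-\La$. Since $f_i^{n_i}\ket\La=0$, the form $m\mapsto H(\ket\La\otimes m)$ vanishes on the image of
\begin{equation}\label{E:map}
\sum_i f_i^{n_i}:\ \bigoplus_{i\in I}\tilde M_{\nu+n_i\al_i}\longrightarrow\tilde M_\nu .
\end{equation}
This form is nonzero on $\tilde M_\nu$. Indeed, for $m_1$ and $m_2$ of weights $\La''-\La$ and $\La'-\La''$, its value on $m_1\otimes m_2$ has constant term $\phi^1(m_1)\phi^2(m_2)$.

Thus (\ref{E:map}) is not surjective over $\F((z))$, and all its minors of size $\dim M_\nu$ vanish. These minors are Laurent polynomials in $z$, so (\ref{E:map}) is not surjective at $z=1$ either. This says that (\ref{E:crit}) is nonzero.
\end{pf}

The coproduct gives the following determination relations.

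\begin{prop}\label{P:det}
For $m\in M_\mu$ and $i\in I$ we have
\begin{align*}
\Phi_{e_im}&=[e_i,\Phi_m]\,t_i^{-1},&\Phi_{f_im}&=f_i\Phi_m-q^{-(\al_i|\mu)}\Phi_mf_i,\\
\Psi_{f_im}&=[f_i,\Psi_m]\,t_i,&\Psi_{e_im}&=e_i\Psi_m-q^{(\al_i|\mu)}\Psi_me_i.
\end{align*}
If $M$ has highest $\ell$-weight $\pi$, then every component of $\Phi$ is a linear combination of iterated $q$-commutators of $\Phi_{v^+}$ with the $f_i$. The same holds for $\Psi$ with $\Psi_{v^-}$ and the $e_i$.
\end{prop}

\begin{pf}
The formulas restate the intertwining property. By Proposition \ref{P:borel} we have $M=U^-v^+=U^+v^-$.
\end{pf}

Next we commute the extremal components with the Drinfeld generators.

\begin{prop}\label{P:comm}
Let $M$ have highest $\ell$-weight $\pi$, and let $i\in I_0$ and $k\ne0$.

(a) A vertex operator of type I satisfies
$$[a_i(k),\Phi_{v^+}(z)]=\frac{[k]}{k}\,q^{|k|/2}\,\pi_{i,k}\,(qz)^k\,\Phi_{v^+}(z),\qquad[x_i^+(w),\Phi_{v^+}(z)]=0.$$

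(b) A vertex operator of type II satisfies
$$[a_i(k),\Psi_{v^-}(z)]=-\frac{[k]}{k}\,q^{-|k|/2}\,\pi^\vee_{i,k}\,(qz)^k\,\Psi_{v^-}(z),\qquad[x_i^-(w),\Psi_{v^-}(z)]=0.$$
\end{prop}

\begin{pf}
The terms omitted in (\ref{E:cop}) kill $u\otimes v^+$ and $v^-\otimes u$ for reasons of weight. So the first relations follow from (\ref{E:eig}) and Proposition \ref{P:low}.

Put $K_l=[x_i^+(l),\Phi_{v^+}]$. Since $e_iv^+=0$, Proposition \ref{P:det} gives $K_0=0$. For $0\ne l\in p_i\Z$, the Jacobi identity and (\ref{E:ax}) give
$$0=[a_i(l),K_0]=\frac{B_{ii}(l)}{l}\,q^{-|l|/2}K_l+(\mbox{a scalar})\,K_0 .$$
As $B_{ii}(l)\ne0$, we get $K_l=0$. In type II we start from $f_iv^-=0$ instead.
\end{pf}

We can now state the main results.

\begin{theorem}\label{T:I}
Let $\pi$ be any tuple of Drinfeld polynomials, and let $\la=\la_\pi$. The space of type I vertex operators $V(\La)\otimes M(\pi)\to\hat V(\La')$ has dimension one if $\La'\in\La+\la+Q$, and is zero otherwise. In the first case it is spanned by the operator with
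\begin{equation}\label{E:I}
\begin{aligned}
\Phi_{v^+}(z)={}&\exp\Big(\sum_{i,k}\frac{[k]}{k}\,q^{3k/2}\,\pi_{i,k}\,a_i^*(-k)z^k\Big)
\exp\Big(\sum_{i,k}\frac{[k]}{k}\,q^{-k/2}\,\pi_{i,-k}\,a_i^*(k)z^{-k}\Big)\\
&\otimes\ z^{d(\La+\la)}\,e_+^{\la}\prod_{i\in I_0}\prod_{\zeta\in R_i}(-q\zeta z)^{\partial_i}.
\end{aligned}
\end{equation}
The other components are given by Proposition \ref{P:det}.
\end{theorem}

\begin{pf}
If $\La'\notin\La+\la+Q$, then $\La'-\La$ is not a weight of $M(\pi)$ and (\ref{E:crit}) is zero. Assume that $\La'\in\La+\la+Q$. A nonzero vertex operator exists by Proposition \ref{P:exist}, and $\Phi\mapsto\Phi_{v^+}$ is injective by Proposition \ref{P:det}. So it is enough to show that $\Phi_{v^+}(z)$ is a scalar multiple of (\ref{E:I}) for every $\Phi$.

By Propositions \ref{P:comm}(a) and \ref{P:op}, $\Phi_{v^+}(z)$ is the product of the two exponentials in (\ref{E:I}), tensored with some $T(z)=z^DTz^{-D}$. To find $T$, we apply $x_i^+(w)\Phi_{v^+}(z)=\Phi_{v^+}(z)x_i^+(w)$ to a vector $\ket\xi$ and take the component in $1\otimes\Omega(\La')$. By Proposition \ref{P:FJ}, normal ordering produces on the left and on the right the factors
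\begin{align*}
\exp\Big(-\sum_{k>0}\frac{\pi_{i,k}}{k}\Big(\frac{qz}{w}\Big)^k\Big)&=\prod_{\zeta\in R_i}\Big(1-\frac{q\zeta z}{w}\Big),\\
\exp\Big(-\sum_{k>0}\frac{\pi_{i,-k}}{k}\Big(\frac{w}{qz}\Big)^k\Big)&=\prod_{\zeta\in R_i}\Big(1-\frac{w}{q\zeta z}\Big).
\end{align*}
Both sides are thus Laurent polynomials in $z,w$. The first factor is $\prod_\zeta(-q\zeta z/w)$ times the second. Cancelling the second factor and then setting $z=w=1$, we obtain
\begin{equation}\label{E:T}
TZ_i^+=\kappa_iZ_i^+T,\qquad\kappa_i=\prod_{\zeta\in R_i}(-q\zeta).
\end{equation}
Since $T\ket\La\in\F\ket{\La+\la}$, it follows that $T$ is a multiple of $e_+^\la\prod_i\kappa_i^{\partial_i}$.

Finally let $\beta=\sum_i m_i\al_i\in Q$. By (\ref{E:deg}), the exponent of $z$ in $T(z)\ket{\La+\beta}$ is
$$d(\La+\la+\beta)-d(\La+\beta)=d(\La+\la)+(\beta|\la)=d(\La+\la)+\sum_i m_i|R_i|.$$
This gives (\ref{E:I}).
\end{pf}

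\begin{theorem}\label{T:II}
Let $\mu=w_0\la_\pi$. The space of type II vertex operators $M(\pi)\otimes V(\La)\to\hat V(\La')$ has dimension one if $\La'\in\La+\la_\pi+Q$, and is zero otherwise. In the first case it is spanned by the operator with
\begin{equation}\label{E:II}
\begin{aligned}
\Psi_{v^-}(z)={}&\exp\Big(-\sum_{i,k}\frac{[k]}{k}\,q^{k/2}\,\pi^\vee_{i,k}\,a_i^*(-k)z^k\Big)
\exp\Big(-\sum_{i,k}\frac{[k]}{k}\,q^{-3k/2}\,\pi^\vee_{i,-k}\,a_i^*(k)z^{-k}\Big)\\
&\otimes\ z^{d(\La+\mu)}\,e_-^{\mu}\prod_{i\in I_0}\prod_{\zeta\in R_i^\vee}(-q\zeta z)^{-\partial_i}.
\end{aligned}
\end{equation}
\end{theorem}

\begin{pf}
We repeat the previous proof with Proposition \ref{P:comm}(b), which gives the two exponentials. Normal ordering $x_i^-(w)\Psi_{v^-}(z)$ and $\Psi_{v^-}(z)x_i^-(w)$ produces $\prod(1-q\zeta z/w)$ and $\prod(1-w/q\zeta z)$, with $\zeta$ running over $R_i^\vee$. So (\ref{E:T}) holds with $Z_i^-$ and $R_i^\vee$ in place of $Z_i^+$ and $R_i$. Since $Z_i^-$ lowers $\partial_i$ by one, $T$ is a multiple of $e_-^\mu\prod_i\kappa_i^{-\partial_i}$. The exponent of $z$ follows from (\ref{E:deg}) and $(\al_i|\mu)=-|R_i^\vee|$.
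\end{pf}

\begin{theorem}\label{T:faith}
For the operators of Theorems \ref{T:I} and \ref{T:II}, the maps $m\mapsto\Phi_m\ket\La$ and $m\mapsto\Psi_m\ket\La$ from $M(\pi)$ to $\hat V(\La')$ are injective. Consequently a proper quotient of $M(\pi)$ has no nonzero level one vertex operator of either type.
\end{theorem}

\begin{pf}
Let $\La=\La_j$, let $\iota$ be either map, and put $X=\iota(M(\pi))$. Proposition \ref{P:det} gives, for all $i\in I$,
\begin{equation}\label{E:iota}
e_i\,\iota(m)=q^{(\al_i|\La)}\iota(e_im)\ \mbox{ in type I},\qquad e_i\,\iota(m)=\iota(e_im)\ \mbox{ in type II}.
\end{equation}
For $i\ne j$ we have $f_i\ket\La=0$ and $t_i\ket\La=\ket\La$, so $f_i\,\iota(m)=\iota(f_im)$ in both types. Hence $X$ is stable under all $e_i$ and under the $f_i$ with $i\ne j$.

Let $X_{\ge d}$ consist of the elements of $X$ with no component of degree less than $d$. Taking the component of degree $d$ embeds $X_{\ge d}/X_{\ge d+1}$ in $V(\La')$. Let $\gr X\subset V(\La')$ be the direct sum of these images, so that $\dim\gr X=\dim X$. The $e_i$ and $f_i$ are homogeneous, so $\gr X$ is stable under those of them which preserve $X$.

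By (\ref{E:I}) the lowest component of $\Phi_{v^+}\ket\La$ is $\ket{\La+\la_\pi}$. By (\ref{E:II}) the lowest component of $\Psi_{v^-}\ket\La$ is $\ket{\La+w_0\la_\pi}$. In either type Proposition \ref{P:dem} applies to $\gr X$, and
$$\dim M(\pi)\ge\dim X=\dim\gr X\ge\dim M(\pi).$$
So $\iota$ is injective.

A nonzero vertex operator for $M(\pi)/Y$ pulls back to a nonzero one for $M(\pi)$ whose components vanish on $Y$. By uniqueness it is a multiple of $\Phi$ or $\Psi$, and so $Y=0$.
\end{pf}

We return to the formulation of Frenkel and Reshetikhin.

\begin{theorem}\label{T:class}
Let $V$ be an irreducible finite dimensional $U$-module of highest weight $\la$, and let $\La,\La'$ be dominant of level one. Each of the spaces
$$\Hom_U\big(V(\La),\hat V(\La')\otimes V\big),\qquad\Hom_U\big(V(\La),V\otimes\hat V(\La')\big)$$
has dimension one if $V$ is a tensor product of fundamental modules and $\La-\La'\in\la+Q$. In all other cases both are zero. The nonzero operators are given by (\ref{E:I}) with $M(\pi)={}^*V$ and by (\ref{E:II}) with $M(\pi)=V^*$.
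\end{theorem}

\begin{pf}
Write ${}^*V$, respectively $V^*$, as $L(\pi)$. Then $\la_\pi\in-\la+Q$. Duals of fundamental modules are fundamental, so $V$ is a tensor product of fundamental modules if and only if $L(\pi)=M(\pi)$. In that case Theorems \ref{T:I} and \ref{T:II} apply. Otherwise $L(\pi)$ is a proper quotient of $M(\pi)$, and Theorem \ref{T:faith} applies.
\end{pf}

The operators of \cite{JM2} are the case $\la_\pi=\varpi_1$ in the four types considered there. For instance, if $p_1=1$, $\pi_1(u)=1-u$ and the other $\pi_i$ equal $1$, then (\ref{E:I}) is the operator $\Phi_1^*(z)$ of \cite[Theorem 4.1]{JM2}, up to normalization, with $a_1^*(k)$ in the role of $a_{\overline1}(k)$.

For a new example take $E_6^{(2)}$. Let $1,2$ represent the outer and the inner pair of nodes exchanged by $\sigma$, let $3$ be the trivalent node, and let $4$ be the other fixed node. The same $\pi$ now gives the $27$-dimensional module. With $y=q^k+q^{-k}$, the boson to be inserted in (\ref{E:I}) is, by (\ref{E:dual}),
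$$a_1^*(-k)=\frac{k}{[k]^2}\times
\begin{cases}
\dfrac{y\,a_1(-k)+a_2(-k)}{y^2-1},&k\mbox{ odd},\\[10pt]
\dfrac{(y^3-3y)a_1(-k)+(y^2-1)a_2(-k)+y\,a_3(-k)+a_4(-k)}{y^4-4y^2+1},&k\mbox{ even}.
\end{cases}$$

\section{Homomorphisms between standard modules}

Fix $\La$. For each $\pi$ let $\iota_\pi:M(\pi)\to\hat V(\La')$ be the injection $m\mapsto\Phi_m\ket\La$ given by the type I operator. It maps $M(\pi)_\mu$ into $\widehat{\Sym}\otimes\ket{\La+\mu}$, where $\widehat{\Sym}$ is the completion of $\Sym$ with respect to degree.

For $k>0$ the element $\gamma^{-k/2}a_i(k)$ is a combination of monomials in the $e_j$ whose roots add up to $k\delta$. In (\ref{E:iota}) each such monomial acquires the factor by which $\gamma^k$ acts on $\ket\La$, namely $q^k$. Therefore
\begin{equation}\label{E:aiota}
a_i(k)\,\iota_\pi(m)=q^{3k/2}\,\iota_\pi(a_i(k)m)\qquad(k>0).
\end{equation}

\begin{theorem}\label{T:eigen}
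In each weight space $M(\pi)_\mu$, every joint eigenspace of the $a_i(k)$, $k>0$, has dimension at most one. Equivalently, the dual space of $M(\pi)_\mu$ is a cyclic module over the commutative algebra generated by these elements.
\end{theorem}

\begin{pf}
On $\widehat{\Sym}$ the $a_i(k)$ with $k>0$ act as the partial derivatives. A joint eigenvector with given eigenvalues is determined by its constant term. Now use (\ref{E:aiota}) and the injectivity of $\iota_\pi$.
\end{pf}

For $r=1$ standard modules are realized on quiver varieties \cite{N}, and Theorem \ref{T:eigen} is an algebraic counterpart of Kirwan surjectivity \cite{MN}. For $A_1^{(1)}$ the Jordan structure of these operators is described in \cite{YZ}.

We call $\pi'$ an {\it $\ell$-weight} of $M$ if some nonzero vector of $M_{\la_{\pi'}}$ satisfies (\ref{E:eig}) with $\pi'$ in place of $\pi$. This means that the dominant monomial attached to $\pi'$ occurs in the (twisted) $q$-character of $M$ \cite{H}.

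\begin{theorem}\label{T:hom}
For tuples of Drinfeld polynomials $\pi,\pi'$ the following are equivalent:

(a) $\Hom_U(M(\pi'),M(\pi))\ne0$;

(b) $L(\pi')$ is a composition factor of $M(\pi)$;

(c) $\pi'$ is an $\ell$-weight of $M(\pi)$.

\noindent When they hold, the space in (a) has dimension one and its nonzero elements are injective.
\end{theorem}

\begin{pf}
A nonzero quotient of $M(\pi')$ has $L(\pi')$ as a quotient, so (a) implies (b). The $a_i(k)$ commute at level zero, so a system of joint eigenvalues which occurs in a subquotient also occurs in the module. Thus (b) implies (c).

Assume (c), and let $m_0\in M(\pi)$ be a corresponding eigenvector. Then $\la_{\pi'}\in\la_\pi+Q$, so $\iota_\pi$ and $\iota_{\pi'}$ take values in the same $\hat V(\La')$. Let $v'$ be the highest weight vector of $M(\pi')$. By (\ref{E:aiota}), $\iota_\pi(m_0)$ and $\iota_{\pi'}(v')$ are nonzero joint eigenvectors in $\widehat{\Sym}\otimes\ket{\La+\la_{\pi'}}$ with the same eigenvalues. After rescaling $m_0$ they are equal.

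Consider
$$\Gamma=\{(m,m')\in M(\pi)\oplus M(\pi')\ :\ \iota_\pi(m)=\iota_{\pi'}(m')\}.$$
Both maps shift weights by $\La$, so $\Gamma$ is spanned by weight vectors. By (\ref{E:iota}) it is stable under all $e_i$. By Proposition \ref{P:borel} it is a submodule. Its projections to the two summands are injective, because $\iota_\pi$ and $\iota_{\pi'}$ are. The projection to $M(\pi')$ is surjective, because its image contains $v'$. So $\Gamma$ is the graph of an injective homomorphism $M(\pi')\to M(\pi)$, and (a) holds.

Any homomorphism $M(\pi')\to M(\pi)$ is determined by the image of $v'$. By Theorem \ref{T:eigen} this image lies in $\F m_0$. So every homomorphism is a multiple of the one just constructed.
\end{pf}

\begin{theorem}\label{T:soc}
The socle of $M(\pi)$ is $\bigoplus M(\pi')$, where $\pi'$ runs once over those tuples of Drinfeld polynomials which are $\ell$-weights of $M(\pi)$ and for which $M(\pi')$ is irreducible. In particular the socle is multiplicity free, and each summand is a tensor product of fundamental modules.
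\end{theorem}

\begin{pf}
If $L(\pi')\subset M(\pi)$, then the composite $M(\pi')\to L(\pi')\to M(\pi)$ is nonzero, hence injective. So $M(\pi')=L(\pi')$. Conversely, if $M(\pi')$ is irreducible, its multiplicity in the socle is $\dim\Hom_U(M(\pi'),M(\pi))$, which is given by Theorem \ref{T:hom}.
\end{pf}

For $A_n^{(1)}$, Theorems \ref{T:hom} and \ref{T:soc} correspond to \cite[Theorems 1 and 2]{BC}, where $q$ may be any nonzero complex number that is not a root of unity and the relevant $\pi'$ are listed explicitly. For $r=1$ the equivalence of (b) and (c) can also be read off from \cite{N}.

\begin{thebibliography}{99}
\bibitem{Be} J. Beck, Braid group action and quantum affine algebras, Comm. Math. Phys. 165 (1994), 555--568.
\bibitem{BC} M. Brito and V. Chari, On dominant $\ell$-weights and maps between Weyl modules for quantum affine $A_n$, arXiv:2504.19313.
\bibitem{BCKV} M. Brito, V. Chari, D. Kus and R. Venkatesh, Quantum affine algebras, graded limits, and flags, arXiv:2204.11027.
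\bibitem{CIK} V. Chari, B. Ion and D. Kus, Weyl modules for the hyperspecial current algebra, Int. Math. Res. Not. (2015), 6470--6515; arXiv:1403.5285.
\bibitem{CP1} V. Chari and A. Pressley, Quantum affine algebras and their representations, CMS Conf. Proc. 16 (1995), 59--78.
\bibitem{CP2} V. Chari and A. Pressley, Twisted quantum affine algebras, Comm. Math. Phys. 196 (1998), 461--476.
\bibitem{Da1} I. Damiani, The $R$-matrix for (twisted) affine quantum algebras, in: Representations and Quantizations (Shanghai, 1998), China Higher Education Press, 2000, 89--144.
\bibitem{Da2} I. Damiani, Drinfeld realization of affine quantum algebras: the relations, Publ. RIMS 48 (2012), 661--733.
\bibitem{DJO} E. Date, M. Jimbo and M. Okado, Crystal base and $q$-vertex operators, Comm. Math. Phys. 155 (1993), 47--69.
\bibitem{DO} E. Date and M. Okado, Calculation of excitation spectra of the spin model related with the vector representation of the quantized affine algebra of type $A_n^{(1)}$, Internat. J. Modern Phys. A 9 (1994), 399--417.
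\bibitem{Dr} V. G. Drinfeld, A new realization of Yangians and quantized affine algebras, Soviet Math. Dokl. 36 (1988), 212--216.
\bibitem{FL1} G. Fourier and P. Littelmann, Tensor product structure of affine Demazure modules and limit constructions, Nagoya Math. J. 182 (2006), 171--198.
\bibitem{FL2} G. Fourier and P. Littelmann, Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions, Adv. Math. 211 (2007), 566--593.
\bibitem{FJ} I. B. Frenkel and N. Jing, Vertex representations of quantum affine algebras, Proc. Nat. Acad. Sci. USA 85 (1988), 9373--9377.
\bibitem{FR} I. B. Frenkel and N. Yu. Reshetikhin, Quantum affine algebras and holonomic difference equations, Comm. Math. Phys. 146 (1992), 1--60.
\bibitem{H} D. Hernandez, Kirillov--Reshetikhin conjecture: the general case, Int. Math. Res. Not. (2010), 149--193.
\bibitem{HJ} D. Hernandez and M. Jimbo, Asymptotic representations and Drinfeld rational fractions, Compos. Math. 148 (2012), 1593--1623.
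\bibitem{JS} H. Jacquet and J. Shalika, The Whittaker models of induced representations, Pacific J. Math. 109 (1983), 107--120.
\bibitem{JMMN} M. Jimbo, K. Miki, T. Miwa and A. Nakayashiki, Correlation functions of the XXZ model for $\Delta<-1$, Phys. Lett. A 168 (1992), 256--263.
\bibitem{JiMi} M. Jimbo and T. Miwa, Algebraic Analysis of Solvable Lattice Models, CBMS Regional Conf. Ser. in Math. 85, Amer. Math. Soc., 1995.
\bibitem{J} N. Jing, Twisted vertex representations of quantum affine algebras, Invent. Math. 102 (1990), 663--690.
\bibitem{JKK} N. Jing, S.-J. Kang and Y. Koyama, Vertex operators of quantum affine Lie algebras $U_q(D_n^{(1)})$, Comm. Math. Phys. 174 (1995), 367--392.
\bibitem{JM1} N. Jing and K. C. Misra, Vertex operators of level-one $U_q(B_n^{(1)})$-modules, Lett. Math. Phys. 36 (1996), 127--143.
\bibitem{JM2} N. Jing and K. C. Misra, Vertex operators for twisted quantum affine algebras, Trans. Amer. Math. Soc. 351 (1999), 1663--1690; arXiv:q-alg/9701034.
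\bibitem{Kac} V. G. Kac, Infinite Dimensional Lie Algebras, 3rd ed., Cambridge University Press, 1990.
\bibitem{K1} M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, Duke Math. J. 71 (1993), 839--858.
\bibitem{K2} M. Kashiwara, On level-zero representations of quantized affine algebras, Duke Math. J. 112 (2002), 117--175.
\bibitem{K3} M. Kashiwara, Level zero fundamental representations over quantized affine algebras and Demazure modules, Publ. RIMS 41 (2005), 223--250; arXiv:math/0309142.
\bibitem{Ko} Y. Koyama, Staggered polarization of vertex models with $U_q(\widehat{sl}(n))$-symmetry, Comm. Math. Phys. 164 (1994), 277--291.
\bibitem{LW} J. Lepowsky and R. L. Wilson, The structure of standard modules, I, Invent. Math. 77 (1984), 199--290.
\bibitem{MN} K. McGerty and T. Nevins, Kirwan surjectivity for quiver varieties, Invent. Math. 212 (2018), 161--187.
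\bibitem{N} H. Nakajima, Quiver varieties and finite dimensional representations of quantum affine algebras, J. Amer. Math. Soc. 14 (2001), 145--238.
\bibitem{YZ} C. A. S. Young and R. Zegers, On $q,t$-characters and the $\ell$-weight Jordan filtration of standard $U_q(\widehat{sl}_2)$-modules, arXiv:1004.2321.
\end{thebibliography}

\end{document}
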